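# The Exact Cost of Controlling Large-scale Networks from a Small Fraction of Their Nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graphon control steers a large network exactly only when essentially every node has its own input. When a small fraction $\rho$ of the nodes is driven, simulations suggest that the worst-case control energy is exponential in $1/\rho$. This paper proves that law for a class of sparse and dense undirected networks and identifies the exponent. First, a lower bound valid for every undirected network is expressed through the maximum $\kappa$ of a Green potential of the limiting spectral measure. Second, the bound is shown to be attained, by an essentially random choice of driver nodes, on spectrally homogeneous networks with delocalized modes. On these networks the minimum state-to-state energy and the optimal linear quadratic regulation cost are both of the form $\exp((\kappa+o(1))/\rho)$, independently of the network size. Finally, the hypotheses are verified for random regular graphs, high-dimensional lattices and signed networks sampled from regular graphons.

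## I. Introduction

Power grids, neuronal circuits and social networks have far more nodes than available actuators. Gao and Caines [1] proposed to control such systems through their limits. They solved the minimum energy state-to-state problem and the linear quadratic regulator (LQR) problem on a graphon and transferred the solutions to finite networks. Exact controllability in their setting needs an input at essentially every node, and they left sparse networks open. Recent limit models for expanders [2] also give each agent a control.

The opposite regime, with $N_D\ll N$ driver nodes, is the central subject of network controllability. Rank tests often succeed with very few drivers [3], but the required energy can be enormous [4]. From a heuristic argument and simulations, Yan et al. [5] proposed the law $\mathcal E_{\max}\sim e^{N/N_D}$ for stable undirected networks.

Lower bounds of this form are known from Pasqualetti, Zampieri and Bullo [6], and through potential theory from [7], [8]. Baggio and Zampieri [9] relate the growth rate in $N$, for a fixed number of inputs, to the eigenvalue distribution. The upper bound in [6] drives the boundary of a partition into clusters, so on an expander it gives no size-independent estimate when $N_D/N$ is small. Other work lets the actuators change with time [10] or be freely designed [11]; see the surveys [12], [13]. We know of no earlier matching upper bound for fixed driver nodes on a random regular graph, even up to a constant in the exponent.

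We determine the exponent. Let $\mu$ be the limiting eigenvalue distribution, and let $N\to\infty$ and then $\rho=N_D/N\to0$. For the networks treated here, the best choice of driver nodes gives

$$
\rho\,\log(\text{worst-case LQR cost})\ \longrightarrow\ 2\sup_{x>0}\int_{(0,\infty)}\log\left|\frac{x+\lambda}{x-\lambda}\right|\mu(d\lambda).
$$

The state-to-state energy of a stable network obeys the same formula with $\mu$ reflected. The contributions are:

1) a sampling theorem which shows that $\rho N$ nodes, almost all chosen at random, control the network with the smallest index that dimension allows, $(1+o(1))/\rho$, and with optimal conditioning on the exponential scale;
2) the exact law for state-to-state control, on infinite and finite horizons;
3) the exact law for linear quadratic regulation of unstable networks.

Section II collects known tools, and Section III defines the systems and their limits. Section IV bounds the controllability Gramian from both sides. Sections V and VI treat the two control problems. Section VII gives examples, and Section VIII describes the scope of the results. Longer proofs are in the appendices.

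*Notation:* Nodes are denoted by $v,w$, and $i=\sqrt{-1}$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\preceq$ is the semidefinite order. For a real symmetric matrix $A$ and an interval $J$, the space $\mathcal H_J(A)\subset\mathbb C^N$ is the range of the spectral projection $\mathbf 1_J(A)$. A density is identified with its measure, and $\check\nu$ is the image of $\nu$ under $\lambda\mapsto-\lambda$.

## II. Preliminaries

### A. The Green Exponent

For a finite positive measure $\nu$ on $\mathbb R$ define

$$
\kappa(\nu)=2\sup_{x>0}\int_{(0,\infty)}\log\left|\frac{x+\lambda}{x-\lambda}\right|\nu(d\lambda)\in[0,\infty].
$$

The kernel is the Green function of the right half-plane and is nonnegative. Hence $\kappa$ is monotone, subadditive and positively homogeneous. Since $\kappa(\mathbf 1_{[-L,L]})<\infty$, bounded densities supported in $[-L,L]$ satisfy

$$
|\kappa(h_1)-\kappa(h_2)|\le C_L\|h_1-h_2\|_\infty. \tag{1}
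$$

### B. Three Known Inequalities

Let $\xi=(\xi_1,\dots,\xi_N)$ have independent Poisson coordinates of mean $p$, and write $D_wF(\xi)=F(\xi+e_w)-F(\xi)$.

**Lemma 1** ([14]). *For bounded real $F$, one has $\operatorname{Var}F\le p\sum_w\mathbb E(D_wF)^2$ and*

$$
\operatorname{Ent}(e^F)\le p\sum_w\mathbb E\big[e^F\psi(D_wF)\big],\qquad \psi(u)=ue^u-e^u+1 .
$$

Here $\operatorname{Ent}(X)=\mathbb E[X\log X]-\mathbb EX\log\mathbb EX$. Suppose that $D_wF\le0$ for all $w$ and that $p\sum_w(D_wF)^2\le\delta^2$ everywhere. Since $\psi(u)\le u^2/2$ for $u\le0$, Herbst's argument applied to $tF$, $t\ge 0$, gives

$$
\mathbb P(F>\mathbb EF+1)\le e^{-1/(2\delta^2)}. \tag{2}
$$

**Lemma 2** ([15, Lemma 3.4]). *Independent random Hermitian matrices $X_j$ satisfy*
$$\mathbb E\operatorname{tr}\exp\sum_jX_j\le\operatorname{tr}\exp\sum_j\log\mathbb Ee^{X_j}.$$

**Lemma 3** ([16, Theorem 2]). *Let $L\ne0$ be a real $N\times N$ matrix and $0<\epsilon<1$. There is a set of at least $\lfloor\epsilon^2\|L\|_F^2/\|L\|^2\rfloor$ coordinates such that every $f$ supported on it satisfies $\|Lf\|^2\ge(1-\epsilon)^2\|L\|_F^2\|f\|^2/N$.*

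## III. Network Systems and Their Limits

### A. Network Systems and Control Costs

Consider

$$
\dot x_t=Ax_t+Bu_t,\qquad x_t\in\mathbb R^N,
$$

with $A$ real symmetric. For a set $S$ of *driver nodes*, $B_S$ is the matrix with columns $e_v$, $v\in S$. The largest energy $\int_0^T\|u_t\|^2dt$ needed to reach a unit target from the origin is

$$
E_T(A,B)=\Big\|\Big(\int_0^Te^{tA}BB^{\mathsf T}e^{tA}dt\Big)^{-1}\Big\| .
$$

It is infinite if the Gramian is singular, and $T=\infty$ is allowed if $A\prec0$. The worst-case regulation cost is

$$
R(A,B)=\sup_{\|x_0\|=1}\ \inf_u\int_0^\infty\big(\|x_t\|^2+\|u_t\|^2\big)dt .
$$

When finite, it is the norm of the stabilizing solution of the algebraic Riccati equation.

For a sequence of networks $A_N$ set

$$
E_{T,N}(\rho)=\min_{|S|\le\rho N}E_T(A_N,B_S),\qquad R_N(\rho)=\min_{|S|\le\rho N}R(A_N,B_S).
$$

We write $\underline{\lim}$ for $\liminf_{\rho\downarrow0}\liminf_{N\to\infty}$, and $\overline{\lim}$ for the corresponding iterated upper limit.

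### B. Limits of Network Sequences

Throughout, $\|A_N\|\le a$ for a constant $a$, and the empirical eigenvalue distribution $\mu_{A_N}$ converges weakly to a probability measure $\mu$. The index $N$ may run along a subsequence.

**Assumption 1** (Spectral envelope). There is a continuous, compactly supported $h\ge0$ with the following property. For every continuous $\varphi\ge0$ and every $\varepsilon>0$,

$$
\varphi(A_N)_{vv}\le\int\varphi h\,dx+\varepsilon
$$

for all but $o(N)$ nodes $v$.

Averaging over $v$ gives $\mu\le h$. The sequence is called *homogeneous* if one can take $h=\mu$. This holds when the networks converge locally to a vertex-transitive graph with a continuous spectral density.

**Assumption 2** (Delocalization). There are $C_0$ and $\beta\in(1,2]$ with the following property. For every compact interval $J$ with $0<|J|\le1$ there are node sets $Z_N$ of size $o(N)$ such that, for large $N$,

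$$
\sum_{v\notin Z_N}|f_v|^4\le C_0|J|^\beta\|f\|^4\qquad\text{for all }f\in\mathcal H_J(A_N).
$$

Assumption 1 already gives this inequality with $\beta=1$, so any power gain is enough. Both assumptions are preserved under $A_N\mapsto c_1I+c_2A_N$ with $c_2\ne0$. The gain follows from the dispersion of waves on the limit network, by the Tomas–Stein argument; compare [17].

**Lemma 4** (Appendix A). *Let Assumption 1 hold, and fix $C_1$ and $\beta\in(1,2)$. Suppose that for each $t_0$ and all large $N$,*

$$
|(e^{itA_N})_{vw}|\le C_1(1+|t|)^{-\beta},\qquad |t|\le t_0,
$$

*for all distinct $v,w$ outside a set of $o(N)$ nodes. Then Assumption 2 holds.*

## IV. The Controllability Gramian and Its Properties

For a real symmetric $M$ and an interval $\Lambda\subset(0,\infty)$, define on $\mathcal H_\Lambda(M)$ the operator

$$
W_\Lambda(M,B)=\int_0^\infty e^{-tM}\mathbf 1_\Lambda(M)BB^{\mathsf T}\mathbf 1_\Lambda(M)e^{-tM}dt .
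$$

Both infinite-horizon problems reduce to estimating its inverse.

### A. A Bound for Every Network

The next estimate rests on the classical all-pass determinant identity, which also underlies Poisson integral constraints in feedback design [18].

**Proposition 1.** *Let $B$ have at most $\rho N$ columns and satisfy $\|B\|\le1$. For $s=x+iy$ with $x,y>0$,*

$$
\|W_{(0,\infty)}(M,B)^{-1}\|\ge y\left[\exp\left(\frac1\rho\int_{(0,\infty)}\log\left|\frac{s+\lambda}{s-\lambda}\right|\mu_M(d\lambda)\right)-1\right]. \tag{3}
$$

*Proof.* Restrict $M$ to its positive spectral subspace and project $B$ onto that subspace. We may assume that the Gramian $W$ is invertible. From $MW+WM=BB^{\mathsf T}$ we get $BB^{\mathsf T}W^{-1}-M=WMW^{-1}$. Therefore

$$
\det\big(I+B^{\mathsf T}W^{-1}(s-M)^{-1}B\big)=\frac{\det(s+WMW^{-1})}{\det(s-M)}=\frac{\det(s+M)}{\det(s-M)} .
$$

The left side has modulus at most $(1+\|W^{-1}\|/y)^{\rho N}$. ∎

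The integrand in (3), extended by zero to $\lambda\le0$, is continuous in $\lambda$ and increases as $y\downarrow0$. Let $N\to\infty$, then $\rho\downarrow0$, then $y\downarrow0$, and optimize over $x$. If $\kappa(\mu)>0$, this gives

$$
\underline{\lim}\ \rho\log\inf_B\|W_{(0,\infty)}(A_N,B)^{-1}\|\ge\kappa(\mu), \tag{4}
$$

where $B$ ranges over the matrices in Proposition 1.

If $\mu$ has an atom of mass greater than $\rho$ at a point $x>0$, then (3) shows that the inverse Gramian is unbounded in $N$. In the scaling of [1], $\mu$ is a single atom. This explains why full actuation is needed there.

### B. Sampling at the Critical Density

Standard matrix concentration needs logarithmically more samples than dimensions, and that loss would destroy the exponent. The following lemma needs only a factor $1+O(\eta)$.

**Lemma 5** (Appendix B). *Fix $\eta\in(0,1/10)$ and $\alpha>0$, and let $p>0$ be sufficiently small in terms of them. Let $\mathcal H$ be a complex Hilbert space of dimension at most $N$. Let $V_1,\dots,V_N:\mathbb C^r\to\mathcal H$ be linear maps, with $1\le r\le p^{-\alpha}$, such that*

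1) *$(1-\eta)I\preceq\sum_vV_vV_v^*\preceq2I$;*
2) *$\|V_v\|^2\le(1-4\eta)p$ for all $v$;*
3) *$\sum_v\|V_v^*f\|^4\le p^{1+16\alpha}\|f\|^4$ for all $f\in\mathcal H$.*

*Let $\xi_v$ be independent Poisson variables of mean $(1+\eta)p$. Then*

$$
\sum_v\xi_v\|V_v^*f\|^2\ge\tfrac12p^{1+2\alpha}\|f\|^2
$$

*on a random subspace of $\mathcal H$ whose expected codimension is at most $p^4N$.*

To apply it, fix a compact interval $\Lambda$ of positive length and $\eta\in(0,1/10)$. Let $\Lambda'$ be the closed $\eta$-neighbourhood of $\Lambda$, and put

$$
\sigma=\frac{h+\eta}{1-5\eta}\,\mathbf 1_{\Lambda'},\qquad \alpha=\frac{\beta-1}{18},\qquad y=p^{1-\alpha/4},\qquad k=\lceil1/y\rceil .
$$

Let $K=\lfloor p^{-1}\int\sigma\rfloor$, and define $x_1<\dots<x_K$ in $\Lambda'$ by $\int_{-\infty}^{x_j}\sigma=jp$. Comparison on each interval of mass $p$ gives

$$
\Big|\sum_j\varphi(x_j)-\frac1p\int\varphi\sigma\Big|\le\operatorname{TV}_{\Lambda'}(\varphi)+\sup_{\Lambda'}|\varphi| \tag{5}
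$$

for every $\varphi$ of bounded variation. Set

$$\Omega(x)=\prod_{l=1}^K(x-x_l+iy).$$

Let $\mathcal Q$ be the class of polynomials

$$
Q(x)=\chi(x)\prod_{l}(x-x_l\pm iy),\qquad \deg\chi\le k,\quad \sup_\Lambda|\chi|\le2,
$$

where the signs are arbitrary and the product omits at most one index $l\le K$.

**Theorem 1** (Appendix C). *Let Assumptions 1 and 2 hold. For every sufficiently small $p$ and all $N\ge N_0(p)$, there is a set $S$ with $|S|\le(1+3\eta)pN$ such that*

$$
\max_{Q\in\mathcal Q}\|B_S^{\mathsf T}Q(A_N)f\|\ge p^4\,\|\Omega(A_N)f\|\qquad\text{for all }f\in\mathcal H_\Lambda(A_N).
$$

Take $\Lambda=[-a,a]$ and a homogeneous sequence. The polynomials in $\mathcal Q$ then have degree at most $(1+O(\eta))/p$. So $\rho N$ drivers achieve the controllability index $(1+o(1))/\rho$, while dimension counting forces it to be at least $1/\rho$.

**Theorem 2** (Appendix D). *Let Assumptions 1 and 2 hold. For every compact interval $\Lambda\subset(0,\infty)$ of positive length,*

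$$
\overline{\lim}\ \rho\log\min_{|S|\le\rho N}\|W_\Lambda(A_N,B_S)^{-1}\|\le\kappa(h).
$$

## V. State-to-state Control of Network Systems

### A. The Energy Law

**Theorem 3** (Appendix E). *Let Assumptions 1 and 2 hold.*

1) *If $A_N\preceq-a_0I$ for a constant $a_0>0$, then*
$$
0<\kappa(\check\mu)\le\underline{\lim}\ \rho\log E_{\infty,N}(\rho)\le\overline{\lim}\ \rho\log E_{\infty,N}(\rho)\le\kappa(\check h)<\infty .
$$

2) *For each finite $T>0$, with no stability hypothesis,*
$$
2\le\underline{\lim}\ \frac{\rho\log E_{T,N}(\rho)}{\log(1/\rho)}\le\overline{\lim}\ \frac{\rho\log E_{T,N}(\rho)}{\log(1/\rho)}\le2\int h .
$$

*In particular, for a homogeneous sequence, as $N\to\infty$ and then $\rho\to0$,*

$$
E_{\infty,N}(\rho)=\exp\frac{\kappa(\check\mu)+o(1)}{\rho},\qquad E_{T,N}(\rho)=\rho^{-(2+o(1))/\rho}.
$$

*The lower bounds need neither assumption. They hold for all input matrices with at most $\rho N$ columns and norm at most one.*

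Part 1 is the law of [5]. The exponent depends on the whole spectral measure of the limit network.

### B. The Random Placement Strategy

The proofs give the following procedure, with $p=\rho/(1+3\eta)$.

**S.1** Make each node a driver independently with probability $1-e^{-(1+\eta)p}$. This step uses no information about the network.

**S.2** Add at most $6p^2N$ nodes, chosen by Lemma 3, to cover the directions that remain poorly controlled.

**S.3** Apply the minimum energy control for the resulting driver set.

As $N\to\infty$, the procedure succeeds with probability $1-O(p)$. Step S.2 cannot be dropped on networks of bounded degree, because a purely random driver set misses balls of arbitrarily large radius.

## VI. Linear Quadratic Regulation of Network Systems

For regulation only the unstable part of the spectrum contributes. No gap between stable and unstable modes is required.

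**Theorem 4** (Appendix F). *Let Assumptions 1 and 2 hold. Then*

$$
\kappa(\mu)\le\underline{\lim}\ \rho\log R_N(\rho)\le\overline{\lim}\ \rho\log R_N(\rho)\le\kappa(h).
$$

*In particular, a homogeneous sequence satisfies*
$$R_N(\rho)=\exp\frac{\kappa(\mu)+o(1)}{\rho}.$$
*The lower bound needs neither assumption and holds for the same general input matrices as in Theorem 3.*

Thus, on a homogeneous network, actuators attached to single nodes have the same exponent as the best actuators spread over the whole network.

## VII. Examples

### A. Sparse and Dense Network Sequences

**Proposition 2** (Appendix A). *The following sequences are homogeneous and satisfy Assumption 2.*

1) *Adjacency matrices of $d$-regular graphs, $d\ge3$, with $o(N)$ cycles of each fixed length. These include random $d$-regular graphs almost surely, and $\mu$ is the Kesten–McKay law [19].*
2) *Adjacency matrices of the tori $(\mathbb Z/L\mathbb Z)^d$, with $d\ge4$ and $L\to\infty$.*
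3) *Almost surely, the matrices with entries $\epsilon_{vw}\sqrt{\mathbf W(v/N,w/N)/N}$. Here $\epsilon_{vw}=\epsilon_{wv}$ are independent uniform signs, and $\mathbf W\ge0$ is continuous and symmetric with $\int_0^1\mathbf W(x,y)dy\equiv1$. The measure $\mu$ is the semicircle law on $[-2,2]$.*
4) *Almost surely, $O_NA_NO_N^{\mathsf T}$, where $O_N$ is uniform on $SO(N)$ and $A_N$ is any sequence whose limit $\mu$ has a continuous density on $\mathbb R$.*

Applying part 4 with $B=O_N^{\mathsf T}B_S$ gives the following.

**Corollary 1.** *Let $A_N$ be any bounded sequence of undirected networks whose limit $\mu$ has a continuous density on $\mathbb R$. If the costs are minimized over input matrices with at most $\rho N$ orthonormal columns, then the exact laws of Theorems 3 and 4 hold.*

### B. Explicit Exponents

Let $A_N=X_N-cI$, where $X_N$ is as in part 3 with $\mathbf W\equiv1$, and $c>2$. The logarithmic potential $\int\log|u-\lambda|$ of the semicircle law equals $u^2/4-1/2$ for $|u|\le2$. At the point $r+1/r$, $r>1$, it equals $\log r+1/(2r^2)$. Hence $\kappa(\check\mu)$ is the maximum over $|u|\le 2$ of

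$$2\log r+r^{-2}-u^2/2+1,\qquad r+1/r=2c+u .$$

The maximum is attained at $u=2/r$, and

$$
\kappa(\check\mu)=2\operatorname{arsinh}c+2c\big(\sqrt{c^2+1}-c\big).
$$

Next let $X_N$ be the adjacency matrix of a random $d$-regular graph, with $q=d-1$ and $c>d$. The same computation for the Kesten–McKay law gives

$$
\kappa(\check\mu)=\max_{|u|\le2\sqrt q}\left\{\log\frac{r^2}q-(d-2)\log(1-r^{-2})+\frac{d-2}2\log\frac{d^2-u^2}{q^2}\right\},
$$

where $r>\sqrt q$ solves $r+q/r=2c+u$. Damped consensus $\dot x=-(L+I)x+B_Su$ on a random cubic graph with Laplacian $L$ corresponds to $d=3$ and $c=4$. Its exponent is approximately $4.04$.

## VIII. Discussion

The limits are taken in the order $N\to\infty$, then $\rho\to0$. The results therefore give size-independent bounds for each small fixed $\rho$. They do not describe a bounded number of drivers.

For node actuators, the exact constant is proved only for homogeneous sequences. For other sequences satisfying the two assumptions, the exponent lies between the values given by $\mu$ and by $h$. Sparse Erdős–Rényi and scale-free networks, which appear in the simulations of [5], have localized modes and are not covered by the upper bounds. Proposition 1 does apply to them.

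## IX. Conclusion

On homogeneous networks with delocalized modes, one number computed from the limiting spectral measure determines the exponential cost of control from a small fraction of the nodes. Random placement with a small correction attains that cost. Problems that remain open include: (1) the exact exponent for node actuators on heterogeneous networks; (2) networks with localized modes; (3) directed networks; (4) driver fractions that tend to zero with $N$.

## Appendix A: Proofs for Network Limits

### A. Proof of Lemma 4

Write $A=A_N$ and $J=[c-\ell,c+\ell]$. The Fejér kernel

$$
F(x)=\ell\int_{-1/\ell}^{1/\ell}(1-\ell|t|)e^{it(x-c)}dt
$$

is nonnegative, is at least $1/2$ on $J$, and has integral $2\pi\ell$. Remove $o(N)$ nodes so that the dispersive bound holds for $|t|\le1/\ell$ and $F(A)_{vv}\le(2\pi\|h\|_\infty+1)\ell$. Let $P$ be the projection onto the remaining coordinates.

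The off-diagonal part of $Pe^{itA}P$ has $\ell^2\to\ell^2$ norm at most $2$ and $\ell^1\to\ell^\infty$ norm at most $C_1(1+|t|)^{-\beta}$. By the Riesz–Thorin theorem, its $\ell^{4/3}\to\ell^4$ norm is at most $C(1+|t|)^{-\beta/2}$. Integrating in $t$ and adding the diagonal part gives

$$\|PF(A)P\|_{4/3\to4}\le C\ell^{\beta/2}.$$

For $f\in\mathcal H_J(A)$ and any $g$,

$$
|\langle g,Pf\rangle|^2\le2\|f\|^2\langle Pg,F(A)Pg\rangle\le C\ell^{\beta/2}\|f\|^2\|g\|_{4/3}^2 .
$$

Duality yields $\|Pf\|_4^4\le C\ell^\beta\|f\|^4$. ∎

### B. Proof of Proposition 2

In each case we show that $(A_N^j)_{vv}$ approaches the $j$-th moment of $\mu$ at all but $o(N)$ nodes. Polynomial approximation then gives homogeneity. We also check the hypothesis of Lemma 4, using that $e^{itA_N}$ is approximated in norm by its Taylor polynomials, uniformly in $N$ and $|t|\le t_0$.

1) All but $o(N)$ nodes have a tree neighbourhood of any prescribed radius. This gives the moments and reduces the dispersive bound to the infinite tree. Put $q=d-1$. By the spherical function formula, the kernel of $e^{itA}$ on the tree at distance $n$ is

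$$
q^{-n/2}\int_0^\pi e^{2it\sqrt q\cos\theta}g_n(\theta)\sin\theta\,d\theta,\qquad
g_n(\theta)=\frac{2q}\pi\,\frac{q\sin(n+1)\theta-\sin(n-1)\theta}{d^2-4q\cos^2\theta}.
$$

The function $g_n$ vanishes at $0$ and $\pi$ and has $C^2$ norm $O((1+n)^2)$. One integration by parts and van der Corput's lemma bound the kernel by $Cq^{-n/2}(1+n)^2(1+|t|)^{-3/2}$. Lemma 4 applies with $\beta=3/2$.

2) The local limit is $\mathbb Z^d$. Its kernel is a product of $d$ Bessel integrals, each $O((1+|t|)^{-1/3})$ uniformly in the order, by van der Corput's lemma. For $d\ge4$ the Fourier transform of $\mu$ is therefore integrable, so $\mu$ has a continuous density. Lemma 4 applies with $\beta=4/3$.

3) The norms are almost surely bounded, by the usual net argument for bounded independent entries. Expand $(A_N^j)_{vw}$ over walks. Its mean is zero for $v\ne w$. For $v=w$ only doubly traversed trees contribute in the limit, and summing over each leaf gives a factor $1+o(1)$. So the mean tends to the semicircle moment, uniformly in $v$.

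A pair of walks contributing to the variance has at most $j-1$ free vertices, so the variance is $O(1/N)$. Hypercontractivity for polynomials in signs and the Borel–Cantelli lemma give, almost surely,

$$
\max_{v,w}\Big|(A_N^j)_{vw}-\delta_{vw}\int\lambda^jd\mu\Big|\to0\quad\text{for every }j. \tag{6}
$$

Thus the off-diagonal entries of $e^{itA_N}$ tend to zero uniformly for $|t|\le t_0$, and Lemma 4 applies.

4) Each entry of $OA_N^jO^{\mathsf T}$ is $2a^j$-Lipschitz in $O$ and has mean $\delta_{vw}\int\lambda^jd\mu_{A_N}$. Concentration of measure on $SO(N)$ gives (6) for the conjugated sequence. ∎

## Appendix B: Proof of Lemma 5

We use a resolvent equation of Marchenko–Pastur type [20], with fluctuations controlled by fourth powers. A related use of such estimates for the Anderson model appears in [21].

Write $\xi=\xi'+\xi''$, with independent Poisson coordinates of means $p$ and $\eta p$. Put

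$$
z=p^{1+2\alpha},\quad H=\sum_v\xi'_vV_vV_v^*,\quad G=(H+zI)^{-1},\quad M_v=V_v^*GV_v .
$$

*Step 1: Fluctuations.* The Woodbury identity gives

$$
D_wG=-GV_w(I+M_w)^{-1}V_w^*G. \tag{7}
$$

Hence $D_wM_v\preceq0$, and

$$
\|D_wM_v\|_F\le-\operatorname{tr}D_wM_v\le\sum_{j=1}^r\|V_w^*GV_ve_j\|^2 .
$$

We have $\|GV_ve_j\|^2\le p/z^2$. By Cauchy–Schwarz and hypothesis 3, every configuration satisfies

$$
p\sum_w(\operatorname{tr}D_wM_v)^2\le p\,r^2\,p^{1+16\alpha}\,p^2z^{-4}\le p^{6\alpha}.
$$

Apply Lemma 1 to the real and imaginary parts of the entries of $M_v$, and apply (2) to its trace. This gives

$$
\mathbb E\|M_v-\mathbb EM_v\|_F^2\le p^{6\alpha},\qquad
\mathbb P(\operatorname{tr}M_v>\mathbb E\operatorname{tr}M_v+1)\le e^{-p^{-6\alpha}/2}. \tag{8}
$$

*Step 2: The mean resolvent.* By (7), $V_v^*G(\xi'+e_v)=(I+M_v)^{-1}V_v^*G(\xi')$. Take expectations in $I=zG+HG$ and use the Poisson identity $\mathbb E[\xi'_vF(\xi')]=p\,\mathbb EF(\xi'+e_v)$. The result is $I=Y\,\mathbb EG+\mathcal R$, where

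$$
Y=zI+p\sum_vV_v(I+\mathbb EM_v)^{-1}V_v^*,\qquad \mathcal R=p\sum_vV_v\,\mathbb E[\Delta_vV_v^*G],
$$

and $\Delta_v=(I+M_v)^{-1}-(I+\mathbb EM_v)^{-1}$. Note that $\|\Delta_v\|\le\|M_v-\mathbb EM_v\|$. For unit vectors $f,f'$, hypothesis 1 and (8) give

$$
|\langle f,\mathcal Rf'\rangle|\le p\Big(\sum_v\|V_v^*f\|^2\,\mathbb E\|\Delta_v\|^2\Big)^{1/2}\Big(\mathbb E\sum_v\|V_v^*Gf'\|^2\Big)^{1/2}\le\frac{2p^{1+3\alpha}}z=2p^\alpha .
$$

So $\|\mathcal R\|\le\eta$ for small $p$.

Let $g=p\|\mathbb EG\|$, which is finite. Hypothesis 2 gives $\mathbb EM_v\preceq(1-4\eta)gI$, and therefore

$$Y\succeq \frac{p(1-\eta)}{1+(1-4\eta)g}\,I.$$

From $\mathbb EG=Y^{-1}(I-\mathcal R)$ we obtain

$$
(1-\eta)g\le(1+\eta)\big(1+(1-4\eta)g\big).
$$

This rearranges to $(2\eta+4\eta^2)g\le1+\eta$. Hence $g\le1/\eta$ and $\mathbb E\operatorname{tr}M_v\le r/\eta$.

Put $b=2r/\eta$ and $\mathcal B=\{v:\operatorname{tr}M_v>b\}$. By (8), $\mathbb E|\mathcal B|\le Ne^{-p^{-6\alpha}/2}$.

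*Step 3: The second sample.* Condition on $\xi'$, and let $X_v=G^{1/2}V_vV_v^*G^{1/2}$. Then $\sum_vX_v\succeq(1-\eta)G$, and $\|X_v\|=\|M_v\|\le b$ for $v\notin\mathcal B$. Set

$$
\omega=\frac{\eta p}{2b},\qquad t=\frac\omega{2z}\ge\frac{\eta^2p^{-\alpha}}8 .
$$

For small $p$ we have $tb\ge1$. By concavity, $1-e^{-tx}\ge x/(2b)$ on $[0,b]$. Thus, for $v\notin\mathcal B$,

$$
\log\mathbb Ee^{-t\xi_v''X_v}=-\eta p(I-e^{-tX_v})\preceq-\omega X_v .
$$

Consider the matrix

$$
\Sigma=I-zG+\sum_{v\notin\mathcal B}\xi''_vX_v+\frac\omega t\sum_{v\in\mathcal B}X_v .
$$

Since $tz=\omega/2\le(1-\eta)\omega$, Lemma 2 and the monotonicity of $\operatorname{tr}\exp$ give

$$
\mathbb E\operatorname{tr}e^{-t\Sigma}\le\operatorname{tr}\exp\Big(-tI+tzG-\omega\sum_vX_v\Big)\le Ne^{-t}.
$$

So the expected number of eigenvalues of $\Sigma$ below $1/2$ is at most $Ne^{-t/2}$.

Let $u$ be orthogonal to the corresponding eigenvectors and satisfy $X_vu=0$ for all $v\in\mathcal B$. Put $f=G^{1/2}u$. Since $I-zG=G^{1/2}HG^{1/2}$,

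$$
\sum_v\xi_v\|V_v^*f\|^2\ge\langle u,\Sigma u\rangle\ge\tfrac12\|u\|^2\ge\tfrac z2\|f\|^2 .
$$

These vectors $f$ form a subspace of expected codimension at most $Ne^{-t/2}+r\,\mathbb E|\mathcal B|$. This is at most $p^4N$ for small $p$. ∎

## Appendix C: Proof of Theorem 1

**Lemma 6.** *Let $0<\theta\le1/2$ and $\theta N\ge1$, and let $\mathcal V\subset\mathbb C^N$ be a subspace of dimension at most $\theta N/2$. There is a set $S_1$ with $|S_1|\le3\theta N$ such that $\|B_{S_1}^{\mathsf T}f\|\ge\theta\|f\|/3$ for all $f\in\mathcal V$.*

*Proof.* The orthogonal projection $L$ onto $(\mathcal V+\overline{\mathcal V})^\perp$ is real and has rank at least $(1-\theta)N$. Apply Lemma 3 with $\epsilon^2=1-\theta$, and let $S_1$ be the complement of the resulting set. Then $|S_1|\le2\theta N+1$, and $\|Lf\|^2\ge\theta^2\|f\|^2/8$ for $f$ supported outside $S_1$.

Split $f\in\mathcal V$ as $f_0+f_1$, with $f_1$ supported on $S_1$ and $f_0$ outside it. Since $Lf_0=-Lf_1$, we have $\|f_0\|^2\le8\theta^{-2}\|f_1\|^2$. Hence $\|f\|^2\le9\theta^{-2}\|f_1\|^2$. ∎

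We now prove the theorem. Write $A=A_N$. Constants may depend on $\Lambda$, $\eta$ and the assumptions, but not on $p$ or $N$. The parameter $p$ is small and fixed while $N\to\infty$.

*Step 1: An orthonormal system.* Use the Takenaka–Malmquist functions [22]

$$
q_j(x)=\sqrt{\frac y\pi}\,\frac1{x-x_j+iy}\prod_{l<j}\frac{x-x_l-iy}{x-x_l+iy},\qquad1\le j\le K .
$$

On the real line, $|q_j(x)|^2=y/\big(\pi((x-x_j)^2+y^2)\big)$ is a Poisson kernel. For $j<j'$, the product $q_{j'}\overline{q_j}$ extends analytically to the upper half-plane and decays quadratically, so its integral is zero. Hence the $q_j$ are orthonormal in $L^2(\mathbb R)$.

Let $\ell=p^{1-\alpha/2}$. A *window* is an interval $J=[c-\ell,c+\ell]$ with $c\in\ell\mathbb Z$ and $\operatorname{dist}(c,\Lambda)\le\ell$. There are at most $1/p$ windows. For each window set

$$
\mathcal J=\{j:|x_j-c|\le2\ell\},\qquad q_{J,j}=\sqrt{p/\sigma(c)}\;q_j\quad(j\in\mathcal J).
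$$

Then $|\mathcal J|\le C\ell/p\le p^{-\alpha}$ and $|q_{J,j}|\le1$ on $\mathbb R$. There are at most $5K$ pairs $(J,j)$.

For $x\in J$, (5) gives

$$
p\sum_{j\in\mathcal J}|q_j(x)|^2=\int_{c-2\ell}^{c+2\ell}\frac{y\,\sigma(t)\,dt}{\pi((x-t)^2+y^2)}+O(p/y).
$$

The ratios $p/y$ and $y/\ell$ tend to zero with $p$. The density $\sigma$ is uniformly continuous and at least $\eta$ on $\Lambda'$. For small $p$ it follows that

$$
1-\eta\le\sum_{j\in\mathcal J}|q_{J,j}(x)|^2\le2\qquad(x\in J). \tag{9}
$$

*Step 2: One window.* Choose a continuous $\phi$ with $\mathbf 1_J\le\phi\le\mathbf 1_{[c-2\ell,c+2\ell]}$. For small $p$ we have $h\le h(c)+\eta$ on its support. By orthonormality, every unit vector $\zeta\in\mathbb C^{\mathcal J}$ satisfies

$$
\int\phi\,\Big|\sum_j\zeta_jq_{J,j}\Big|^2h\,dx\le\frac{p\,(h(c)+\eta)}{\sigma(c)}=(1-5\eta)p .
$$

Apply Assumption 1 to a sufficiently fine finite net of vectors $\zeta$. Outside a set $Z$ of $o(N)$ nodes we obtain

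$$
\Big\|\mathbf 1_J(A)\sum_j\zeta_jq_{J,j}(A)e_v\Big\|^2\le(1-4\eta)p\quad\text{for all unit }\zeta. \tag{10}
$$

Enlarge $Z$ to contain the exceptional set of Assumption 2 for $J$. Define

$$
\mathcal H=\{f\in\mathcal H_J(A):(q_{J,j}(A)f)_v=0\text{ for all }j\in\mathcal J,\ v\in Z\},
$$

which has codimension $o(N)$ in $\mathcal H_J(A)$. Define $V_v:\mathbb C^{\mathcal J}\to\mathcal H$ through its adjoint,

$$V_v^*f=\big((q_{J,j}(A)f)_v\big)_{j\in\mathcal J}.$$

Thus $V_v=0$ for $v\in Z$. Hypotheses 1 and 2 of Lemma 5 follow from (9) and (10). For hypothesis 3, Minkowski's inequality, Assumption 2 and (9) give

$$
\sum_v\|V_v^*f\|^4\le\Big(\sum_j\|q_{J,j}(A)f\|_4^2\Big)^2\le4C_0(2\ell)^\beta\|f\|^4\le p^{1+16\alpha}\|f\|^4 .
$$

The last step uses $\ell^\beta\le p^{\beta-\alpha}=p^{1+17\alpha}$.

Apply Lemma 5 in every window, with the same variables $\xi_v$. Denote the resulting subspaces by $\mathcal U_J\subset\mathcal H_J(A)$.

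*Step 3: Joining the windows.* Fix a smooth $\chi_0:\mathbb R\to[0,1]$, supported in $[-1,1]$, with $\sum_{n\in\mathbb Z}\chi_0(x-n)^2=1$. Put $\chi_J(x)=\chi_0((x-c)/\ell)$, so that $\sum_J\chi_J^2=1$ on $\Lambda$. Let $\mathcal U$ consist of the vectors $f\in\mathcal H_\Lambda(A)$ such that

- $\chi_J(A)f\in\mathcal U_J$ for every window $J$;
- $((q_{J,j}\chi_J)(A)f)_v=0$ for every pair $(J,j)$ and every $v$ with $\xi_v\ge4$.

Since $\mathbb P(\xi_v\ge4)\le p^4$, the expected codimension of $\mathcal U$ in $\mathcal H_\Lambda(A)$ is at most $Cp^3N+o(N)$. Let $S_0=\{v:\xi_v\ge1\}$. By Markov's inequality and the law of large numbers, with probability at least $1-Cp-o(1)$,

$$
\operatorname{codim}\mathcal U\le p^2N,\qquad|S_0|\le(1+2\eta)pN .
$$

Fix such an outcome. Sum the conclusion of Lemma 5 over the windows. Only multiplicities $\xi_v\le3$ contribute, so for $f\in\mathcal U$,

$$
\sum_{J,j}\|B_{S_0}^{\mathsf T}(q_{J,j}\chi_J)(A)f\|^2\ge\tfrac16p^{1+2\alpha}\|f\|^2\ge4p^2\|f\|^2 .
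$$

By Jackson's theorem, for each fixed $n$ there are polynomials $\tilde\chi_J$ of degree at most $k$ with $\sup_\Lambda|\chi_J-\tilde\chi_J|\le C_n(k\ell)^{-n}$. Since $k\ell\ge p^{-\alpha/4}$, we can make this error at most $p^3$. On $\mathcal H_\Lambda(A)$ define

$$
|f|_0^2=\sum_{J,j}\|B_{S_0}^{\mathsf T}(q_{J,j}\tilde\chi_J)(A)f\|^2 .
$$

The triangle inequality gives $|f|_0\ge(2p-\sqrt{5K}\,p^3)\|f\|\ge p\|f\|$ for $f\in\mathcal U$.

*Step 4: The remaining directions.* Let $\mathcal V$ be the spectral subspace of the Hermitian form $|\cdot|_0^2$ for eigenvalues below $p^2$. By the min-max principle, $\dim\mathcal V\le p^2N$. Take $S_1$ from Lemma 6 with $\theta=2p^2$, and put $S=S_0\cup S_1$. Then $|S|\le(1+3\eta)pN$ for small $p$.

Write $f\in\mathcal H_\Lambda(A)$ as $f'+f''$, with $f''\in\mathcal V$ and $f'\perp\mathcal V$. Then

$$
\|f'\|\le\frac{|f|_0}p,\qquad\|f''\|\le\frac3{2p^2}\big(\|B_{S_1}^{\mathsf T}f\|+\|f'\|\big).
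$$

Hence $\|f\|\le3p^{-3}\big(|f|_0+\|B_{S_1}^{\mathsf T}f\|\big)$. There are $O(1/p)$ pairs $(J,j)$. Therefore, for small $p$, at least one function $\varphi$ among $1$ and the $q_{J,j}\tilde\chi_J$ satisfies

$$\|B_S^{\mathsf T}\varphi(A)f\|\ge p^4\|f\|.$$

For each of these functions, $\varphi\Omega$ belongs to $\mathcal Q$. Replacing $f$ by $\Omega(A)f$ completes the proof. ∎

## Appendix D: Proof of Theorem 2

Fix $\eta$ so small that $\Lambda'\subset(0,\infty)$, and let $p=\rho/(1+3\eta)$. Take $S$ from Theorem 1, and write $W=W_\Lambda(A_N,B_S)$. Put

$$
\Xi(x)=(x+1)^{k+1}\prod_{l=1}^K(x+x_l).
$$

For $Q\in\mathcal Q$, the rational function $Q/\Xi$ is strictly proper and has its poles in the open left half-plane. It is therefore the Laplace transform of some $u_Q\in L^2(0,\infty)$.

We bound $u_Q$ by estimating $Q/\Xi$ on the imaginary axis. The Bernstein–Walsh inequality [22] gives

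$$
|\chi(s)|\le2\big(C(1+|s|)\big)^k\qquad(s\in\mathbb C). \tag{11}
$$

For imaginary $s$ we also have $|s-x_l\pm iy|\le(1+Cy)|s+x_l|$ and $|s+x_l|\ge1/C$. Thus $|Q(s)/\Xi(s)|\le e^{C(k+Ky)}/|1+s|$. By Plancherel's theorem,

$$\|u_Q\|_{L^2}\le e^{C(k+Ky)}=e^{o(1/p)}.$$

For $f\in\mathcal H_\Lambda(A_N)$, Cauchy–Schwarz now gives

$$
\|B_S^{\mathsf T}(Q/\Xi)(A_N)f\|=\Big\|\int_0^\infty u_Q(t)B_S^{\mathsf T}e^{-tA_N}f\,dt\Big\|\le e^{o(1/p)}\langle f,Wf\rangle^{1/2}.
$$

The operator $\Xi(A_N)$ is invertible on $\mathcal H_\Lambda(A_N)$. Applying Theorem 1 to $\Xi(A_N)^{-1}f$ yields

$$
\|W^{-1}\|\le e^{o(1/p)}\max_{x\in\Lambda}|\Xi(x)/\Omega(x)|^2 .
$$

By (5), uniformly for $x\in\Lambda$,

$$
\log\Big|\frac{\Xi(x)}{\Omega(x)}\Big|\le\frac1p\int\log\frac{x+t}{|x-t+iy|}\,\sigma(t)\,dt+O\big(k+\log(1/y)\big)\le\frac{\kappa(\sigma)+o(1)}{2p}.
$$

The iterated upper limit in the theorem is therefore at most

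$$(1+3\eta)\kappa(\sigma)\le\frac{1+3\eta}{1-5\eta}\big(\kappa(h)+C_\Lambda\eta\big).$$

Let $\eta\downarrow0$. ∎

## Appendix E: Proof of Theorem 3

1) We may assume $a>a_0$. The infinite-horizon Gramian equals both $W_{(0,\infty)}(-A_N,B)$ and $W_{[a_0,a]}(-A_N,B)$. Since $\check\mu$ is a probability measure on $[a_0,a]$, we have $\kappa(\check\mu)>0$. Apply (4) and Theorem 2 to $-A_N$.

2) *Lower bound.* Let $B$ have at most $\rho N$ columns and norm at most one, and put $n=\lceil1/\rho\rceil-1$. Since $n\rho N<N$, there is a unit vector $f$ with $B^{\mathsf T}A_N^jf=0$ for all $j<n$. Then $\|B^{\mathsf T}e^{tA_N}f\|\le(aT)^ne^{aT}/n!$ on $[0,T]$. Hence $\log E_T\ge2\log n!-O(n)$.

*Upper bound.* Apply Theorem 1 with $\Lambda=[-a,a]$ and $p=\rho/(1+3\eta)$. Put $n=K+k$, which is of order $1/p$. By (5), $|\Omega|\ge e^{-Cn}$ on $\Lambda$. By (11) and Cauchy's estimates, all coefficients of polynomials in $\mathcal Q$ are at most $e^{Cn}$ in modulus. So for every unit vector $f$ there is $j\le n$ with

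$$\|B_S^{\mathsf T}A_N^jf\|\ge e^{-Cn}.$$

Let $g(s)=B_S^{\mathsf T}e^{sTA_N}f$, and let $g_0$ be its Taylor polynomial of degree $2n-1$. One coefficient of $g_0$ has norm at least $e^{-Cn}/n!$.

The shifted Legendre polynomial of degree $l$ has coefficients of modulus $\binom lj\binom{l+j}j\le8^l$, and its $L^2[0,1]$ norm is $(2l+1)^{-1/2}$. Expanding $g_0$ in these polynomials shows that each of its coefficients has norm at most $16^{2n}\|g_0\|_{L^2[0,1]}$. Therefore, for large $n$,

$$
\|g\|_{L^2[0,1]}\ge\frac{16^{-2n}e^{-Cn}}{n!}-\frac{(aT)^{2n}e^{aT}}{(2n)!}\ge\frac{e^{-C'n}}{n!}.
$$

It follows that $\log E_T(A_N,B_S)\le2n\log n+O(n)$. As $\rho\to0$, we have $\rho n\to(1+3\eta)\int\sigma$. The upper limit of this quantity as $\eta\downarrow0$ is at most $\int h$. ∎

## Appendix F: Proof of Theorem 4

Write $A=A_N$.

*Lower bound.* Let $P=\mathbf 1_{(0,\infty)}(A)$. If the cost is finite, then $u\in L^2$ and $x_t\to0$ along a sequence of times. The variation of constants formula gives

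$$Px_0=-\int_0^\infty e^{-tA}PBu_t\,dt.$$

Take for $x_0$ a unit eigenvector of $W=W_{(0,\infty)}(A,B)$ with smallest eigenvalue. Cauchy–Schwarz gives $1\le\lambda_{\min}(W)\|u\|_{L^2}^2$. Thus $R(A,B)\ge\|W^{-1}\|$, and (4) proves the claim when $\kappa(\mu)>0$.

When $\kappa(\mu)=0$, it suffices that $R(A,B)\ge1/(2a+1)$. This follows by integrating

$$\frac d{dt}\|x_t\|^2\ge-(2a+1)(\|x_t\|^2+\|u_t\|^2).$$

*Upper bound.* Fix $\delta>0$, and put

$$M=A+2\delta I,\qquad\Lambda=[\delta,a+2\delta],\qquad P=\mathbf 1_\Lambda(M).$$

Choose $S$ by Theorem 2 for the sequence $M$, and let $W=W_\Lambda(M,B_S)$. For a unit vector $x_0$ define

$$
\tilde u_t=-B_S^{\mathsf T}e^{-tM}W^{-1}Px_0,\qquad u_t=e^{-2\delta t}\tilde u_t .
$$

Then $\|\tilde u\|_{L^2}^2\le\|W^{-1}\|$ and $\int_0^\infty e^{-tA}PB_Su_t\,dt=-Px_0$. Since $A\succeq-\delta I$ on the range of $P$,

$$
\|Px_t\|=\Big\|\int_t^\infty e^{(t-s)A}PB_Su_s\,ds\Big\|\le\frac{e^{-2\delta t}}{\sqrt{2\delta}}\|\tilde u\|_{L^2}.
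$$

On the range of $I-P$ we have $A\preceq-\delta I$. Young's inequality gives

$$\|(I-P)x\|_{L^2}\le(2\delta)^{-1/2}+\|u\|_{L^2}/\delta.$$

Hence $R(A,B_S)\le C_\delta(1+\|W^{-1}\|)$.

The sequence $M$ has envelope $h(\cdot-2\delta)$. Theorem 2 therefore gives $\overline{\lim}\,\rho\log R_N(\rho)\le\kappa(h(\cdot-2\delta))$. By (1) and the uniform continuity of $h$, the right side tends to $\kappa(h)$ as $\delta\downarrow0$. ∎

## References

[1] S. Gao and P. E. Caines, "Graphon control of large-scale networks of linear systems," *IEEE Trans. Autom. Control*, vol. 65, pp. 4090–4105, 2020.

[2] T. Zhang and P. E. Caines, "Mean field games and control on large expander graphs," arXiv:2604.05294, 2026.

[3] Y.-Y. Liu, J.-J. Slotine, and A.-L. Barabási, "Controllability of complex networks," *Nature*, vol. 473, pp. 167–173, 2011.

[4] J. Sun and A. E. Motter, "Controllability transition and nonlocality in network control," *Phys. Rev. Lett.*, vol. 110, 208701, 2013.

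[5] G. Yan, G. Tsekenis, B. Barzel, J.-J. Slotine, Y.-Y. Liu, and A.-L. Barabási, "Spectrum of controlling and observing complex networks," *Nature Physics*, vol. 11, pp. 779–786, 2015.

[6] F. Pasqualetti, S. Zampieri, and F. Bullo, "Controllability metrics, limitations and algorithms for complex networks," *IEEE Trans. Control Netw. Syst.*, vol. 1, pp. 40–52, 2014.

[7] A. Olshevsky, "Eigenvalue clustering, control energy, and logarithmic capacity," *Syst. Control Lett.*, vol. 96, 2016.

[8] B. Beckermann and A. Townsend, "On the singular values of matrices with displacement structure," *SIAM J. Matrix Anal. Appl.*, vol. 38, 2017.

[9] G. Baggio and S. Zampieri, "Controllability of large-scale networks: The control energy exponents," *IEEE Trans. Control Netw. Syst.*, 2024.

[10] M. Siami, A. Olshevsky, and A. Jadbabaie, "Deterministic and randomized actuator scheduling with guaranteed performance bounds," arXiv:1805.00606.

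[11] E. Trélat and E. Zuazua, "Optimal actuator design across ranks and control horizons," arXiv:2609.37081, 2026.

[12] G. Baggio, F. Pasqualetti, and S. Zampieri, "Energy-aware controllability of complex networks," *Annu. Rev. Control Robot. Auton. Syst.*, vol. 5, 2022.

[13] L. Ballotta et al., "Sparsity in control problems: Recent trends and open challenges," arXiv:2610.09787, 2026.

[14] L. Wu, "A new modified logarithmic Sobolev inequality for Poisson point processes and several applications," *Probab. Theory Related Fields*, vol. 118, pp. 427–438, 2000.

[15] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, vol. 12, pp. 389–434, 2012.

[16] D. A. Spielman and N. Srivastava, "An elementary proof of the restricted invertibility theorem," *Israel J. Math.*, vol. 190, pp. 83–91, 2012.

[17] S. Brooks and E. Lindenstrauss, "Non-localization of eigenfunctions on large regular graphs," *Israel J. Math.*, vol. 193, pp. 1–14, 2013.

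[18] J. S. Freudenberg and D. P. Looze, "Right half plane poles and zeros and design tradeoffs in feedback systems," *IEEE Trans. Autom. Control*, vol. 30, pp. 555–565, 1985.

[19] B. D. McKay, "The expected eigenvalue distribution of a large regular graph," *Linear Algebra Appl.*, vol. 40, pp. 203–216, 1981.

[20] V. A. Marchenko and L. A. Pastur, "Distribution of eigenvalues for some sets of random matrices," *Math. USSR Sb.*, vol. 1, pp. 457–483, 1967.

[21] A. Black, R. Drogin, and F. Hernández, "Self-consistent equations and quantum diffusion for the Anderson model," preprint, 2025.

[22] J. L. Walsh, *Interpolation and Approximation by Rational Functions in the Complex Domain*. American Mathematical Society, 1935.
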